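# Optimal concentration and convergence rate for Gibbs sampling, in and beyond the Dobrushin regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Gaussian concentration inequality, with the optimal constant, for the empirical mean of the systematic scan Gibbs sampler whenever the Dobrushin matrix has spectral radius less than one. This answers a question of Wang and Wu. We then remove the smallness condition. If each site interacts with at most $\Delta$ others, one sweep in any order factors through the Glauber semigroup at time $1/(6(\Delta+1)^2)$. Concentration and hypercontractivity therefore pass from the Glauber dynamics to the sampler with a loss of order $\Delta^2$, and this order is optimal. We obtain similar transfers for summable interactions of unbounded degree and for real spins.

## 1. Introduction

Consider a Gibbs measure
$$\mu(dx)\propto e^{-V(x)}\,\pi(dx^1)\cdots\pi(dx^N)$$
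on $E^N$, where $N$ is large and $V$ may take the value $+\infty$. Write $\mu_i(\cdot|x)$ for the conditional law of $x^i$ given the other coordinates, and $P_i$ for the kernel that redraws $x^i$ from this law. The Gibbs sampler is the Markov chain $(Z_k)$ with kernel
$$P=P_1P_2\cdots P_N.$$
One step is called a sweep. The labelling of the sites, and hence the scan order, is arbitrary. Two questions arise:

1. How fast does $\nu P^k$ approach $\mu$?
2. How well does $\hat f_n=\frac1n\sum_{k=1}^nf(Z_k)$ concentrate around $\mu(f)$?

Wang and Wu [WW] treated both through the Dobrushin matrix $C$. Let $r_1$ be its largest column sum, and suppose that the conditional laws satisfy the transport inequality $T_1(C_1)$. For $r_1<1/2$ and $f$ $\alpha$-Lipschitz in each coordinate, they proved
$$\mathbb P_x(\hat f_n-\mathbb E_x\hat f_n\ge t)\le\exp\Big\{-\frac{nt^2(1-2r_1)^2}{2C_1\alpha^2N}\Big\}.\tag{1.1}$$
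They left open whether the speed $n/N$ persists for $r_1<1$. They also asked about convergence under the Dobrushin–Shlosman condition, and about observables of few variables. The last problem was taken up by Wang [W].

More is known on question 1. Hayes [H] and Dyer, Goldberg and Jerrum [DGJ] use other norms of $C$. Gaitonde and Mossel [GM] compare systematic and random scans in general, with losses polynomial in $N$. The closest work is that of Blanca and Rafid [BR]. For finite spins and interaction degree $\Delta$, under marginal and connectivity assumptions, they deduce mixing in $O(\log N)$ sweeps from approximate tensorization of entropy. Their constant is exponential in $\Delta$.

We first show that $1-2r_1$ in (1.1) can be replaced by $1-r_1$, and by nothing larger. We then compare the sampler with a reversible dynamics, observable by observable and with no smallness assumption. For finite spin systems with bounded degree and marginals, this gives a necessary and sufficient condition for concentration at speed $n/N$. It also reduces the exponential dependence on $\Delta$ in [BR] to the optimal quadratic one. The main tool is an exponential form of the detectability lemma of [AALV, AAV].

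Section 2 contains the statements and Section 3 the proofs.

## 2. Main results

As in [WW], $E$ is Polish and $d$ is a lower semi-continuous metric on $E$. We assume that $\mu$ and all the $\mu_i(\cdot|x)$ have finite first moments. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_p$ for the norm of $L^p(\mu)$, and $H(\cdot|\cdot)$ for relative entropy.

### 2.1. Dobrushin's coefficients and the transport inequality

With $W_1$ the Wasserstein distance associated with $d$, put
$$c_{ij}=\sup_{x=y\text{ off }j}\frac{W_1(\mu_i(\cdot|x),\mu_i(\cdot|y))}{d(x^j,y^j)},\qquad \delta_j(f)=\sup_{x=y\text{ off }j}\frac{|f(x)-f(y)|}{d(x^j,y^j)}.$$
Let $C=(c_{ij})$, and note that $c_{ii}=0$. An *observable* is a measurable $f$ for which the vector $\delta(f)$ is finite. By the Bobkov–Götze criterion [BG], the condition $\mu_i(\cdot|x)\in T_1(C_1)$ is equivalent to the following.

**(T)** For all $i$, $x$ and all Lipschitz $g$ on $E$,
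$$\int e^{g-\mu_i(g|x)}\,d\mu_i(\cdot|x)\le e^{C_1\|g\|_{\rm Lip}^2/2}.$$

For the discrete metric, (T) always holds with $C_1=1/4$.

### 2.2. Interactions and the reference dynamics

Outside the Dobrushin regime we use any one of three hypotheses. Each defines a number $\tau\le1/2$. None requires its parameter to be small.

**(I1) Bounded degree.** The metric is discrete. There is a graph on the sites, with degrees at most $\Delta$ (where $\Delta\ge1$), such that $P_i$ and $P_j$ commute in $L^2(\mu)$ whenever $i$ and $j$ are not adjacent. Set
$$\tau=\frac1{6(\Delta+1)^2}.$$
This covers every potential that is a sum over the cliques of the graph, with arbitrary spins and hard constraints.

**(I2) Summable interaction.** The metric is discrete and $V$ is finite. Let $\nabla_i^aV(x)$ be the change in $V$ when $x^i$ is replaced by $a$. Put $J_{ij}=\sup_{x,a,a'}|\nabla_i^a\nabla_j^{a'}V(x)|$ for $i\ne j$, and $J_{ii}=0$. Assume $b=\max_i\sum_jJ_{ij}<\infty$. Set $K=b^2e^{2b}/2$ and $\tau=1/(2+4K)$.

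**(I3) Real spins.** Here $E=\mathbb R$ with its usual metric, $\pi$ is Lebesgue measure and $V\in C^2$. Condition (T) holds, with the scale chosen so that $C_1=1$, and
$$\sum_j\sup_x\Big(\sum_{i>j}a_i\,\partial_i\partial_jV(x)\Big)^2\le b^2|a|^2,\qquad a\in\mathbb R^N.$$
Set $K=2b^2$ and $\tau=1/(2+4K)$. One may take for $b$ the operator norm of the matrix $(1_{i\ne j}\sup|\partial_i\partial_jV|)$.

Let $D_i=I-P_i$ and $\mathcal D=\sum_iD_i$. For the discrete metric, the reference process is the Glauber dynamics $e^{-t\mathcal D}$, which updates each site at rate one. Its Dirichlet form is
$$\mathcal E(g)=\langle g,\mathcal Dg\rangle=\sum_i\iint(g(x)-g(y))_+^2\,\mu(dx)P_i(x,dy).\tag{2.1}$$
Under (I3) the reference process is the Langevin diffusion, and $\mathcal E(g)=\mu(|\nabla g|^2)$. Define
$$\Lambda(F)=\sup\{\mu(Fg^2)-\mathcal E(g):\ \mu(g^2)=1\},$$
where $g$ is bounded, and also locally Lipschitz under (I3).

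For an observable $f$, let $\sigma^2(f)$ and $\sigma_*^2(f)$ be the least constants such that, for all $\lambda\in\mathbb R$ and $n\ge1$,
$$\mathbb E_\mu e^{\lambda n(\hat f_n-\mu(f))}\le e^{n\lambda^2\sigma^2(f)/2},\qquad \Lambda\big(\lambda(f-\mu(f))\big)\le\lambda^2\sigma_*^2(f)/2.$$
By the Feynman–Kac formula, $\sigma_*^2(f)$ is the Gaussian concentration constant for time averages of $f$ along the reference process; see [GLWY].

For the converse statements only, we use a marginal bound.

**(M)** $E$ is finite, the metric is discrete, and $\mu_i(\{x^i\}|x)\ge\beta>0$ whenever $\mu(\{x\})>0$. Set $\ell=2+\log(1/\beta)$.

### 2.3. Main results

**Theorem 2.1 (The Dobrushin regime).** *Assume (T), and that $C$ has spectral radius less than $1$. For an observable $f$, put*
$$w=(I-C^{\mathsf T})^{-1}\delta(f),\qquad u_j=\sum_{i<j}c_{ij}w_i.$$

*(a) For all $x$, $n\ge1$ and $t>0$,*
$$\mathbb P_x(\hat f_n-\mathbb E_x\hat f_n\ge t)\le\exp\Big\{-\frac{nt^2}{2C_1|w|^2}\Big\},\tag{2.2}$$
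$$|\mathbb E_x\hat f_n-\mu(f)|\le\frac1n\sum_ju_j\int d(x^j,y^j)\,\mu(dy).$$

*(b) If $r_1=\max_j\sum_ic_{ij}<1$ and $\max_i\delta_i(f)\le\alpha$, then (1.1) holds with $1-r_1$ in place of $1-2r_1$.*

*(c) Let $C$ be any symmetric nonnegative matrix with zero diagonal and spectral radius less than $1$, and let $a\ne0$ be a nonnegative vector. There are a measure with Dobrushin matrix $C$ and $C_1=1$, and an observable with $\delta(f)=a$, for which the exponential rate in (2.2) is attained as $n\to\infty$.*

**Remark 2.2.** Taking constant column sums and $a=(\alpha,\dots,\alpha)$ in (c) shows that (b) is optimal for every $r_1<1$ and $N\ge2$. If the Euclidean operator norm satisfies $\|C\|_{\rm op}<1$, then $|w|\le|\delta(f)|/(1-\|C\|_{\rm op})$. So (2.2) also gives the speed $n$ for the observables of few variables studied in [W].

We now drop the Dobrushin condition.

**Theorem 2.3 (Factorization of a sweep).** *Under (I1),*
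$$\|e^{\tau\mathcal D}P\|_{2\to2}\le1.$$
*Equivalently, $P=e^{-\tau\mathcal D}A$ for a contraction $A$ of $L^2(\mu)$.*

**Remark 2.4.** The proof applies to arbitrary orthogonal projections with a commutation graph of degree $\Delta$. The detectability lemma of Anshu, Arad and Vidick [AAV] states that
$$\mathcal E(Pg)\le\Delta^2(\|g\|_2^2-\|Pg\|_2^2);$$
see also [BR]. It bounds the first moment of $\mathcal D$ after a sweep, whereas Theorem 2.3 bounds an exponential moment. The exponential decay lemma of [AALV] concerns a different decomposition, and its rate depends on the particular projections.

**Theorem 2.5 (Comparison of concentration).** *Let $f$ be an observable.*

*(a) Under (I1), (I2) or (I3),*
$$\sigma^2(f)\le v:=\tau^{-1}\sigma_*^2(f)+2|\delta(f)|^2.$$
*Moreover, for every $\nu\ll\mu$, $n\ge1$ and $t>0$,*
$$\mathbb P_\nu(\hat f_n-\mu(f)\ge t)\le\Big\|\frac{d\nu}{d\mu}\Big\|_2e^{-nt^2/(2v)}.$$

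*(b) Under (M), $\sigma^2(f)\ge\sigma_*^2(f)/\ell$.*

Thus, when $\tau$ and $\beta$ are bounded below, the stationary sampler has Gaussian concentration at speed $n/N$ **if and only if** the Glauber dynamics does. In particular, this property does not depend on the scan order.

For $\nu\ll\mu$ let $R(\nu)=\log\|d\nu/d\mu\|_2^2$. For a point mass at $x$, this is $\log(1/\mu(\{x\}))$.

**Theorem 2.6 (Convergence rate and concentration).** *Assume (I1), (I2) or (I3). Assume also the logarithmic Sobolev inequality $\operatorname{Ent}_\mu(g^2)\le L\,\mathcal E(g)$, with $L\ge1$. Put $T=1+L/\tau$.*

*(a) One sweep is hypercontractive: $\|P\|_{2\to q}\le1$ for $q=2+2\tau/L$.*

*(b) For all $\nu\ll\mu$ and $k\ge1$,*
$$H(\nu P^k|\mu)\le(1-1/T)^kH(\nu|\mu),\qquad R(\nu P^k)\le(1-1/T)^kR(\nu).$$

*(c) If $R(\nu)<\infty$, then for every observable $f$, $n\ge1$ and $t>0$,*
$$\mathbb P_\nu\Big(\hat f_n-\mu(f)\ge\frac Mn+t\Big)\le\exp\Big\{-\frac{nt^2}{2LT|\delta(f)|^2}\Big\},\qquad M=2T|\delta(f)|\sqrt{LR(\nu)}.$$

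*Conversely, under (M) alone, $\|P\|_{2\to q}\le1$ for some $q>2$ implies the logarithmic Sobolev inequality with $L=2q\ell/(q-2)$.*

**Remark 2.7.** Suppose, as in [BR], that entropy tensorizes approximately with constant $A_0$, that (I1) holds, and that all positive one-site marginals are at least $\beta$ under every conditioning. With an additional total connectedness assumption, [BR] bounds the total variation mixing time by
$$O\Big(A_0\,\Delta\,\big(6\beta^{-6}\log\tfrac1\beta\big)^{\Delta}\,\log\big(N\log\tfrac1\beta\big)\Big).$$
In this setting $L\le A_0\ell$ by (3.9) below, and each configuration in the support has mass at least $\beta^N$. Theorem 2.6(b) therefore gives
$$O\Big(A_0\,\Delta^2\log\tfrac1\beta\;\log\big(N\log\tfrac1\beta\big)\Big).$$
This bound holds in the stronger $\chi^2$ distance and does not need total connectedness.

**Remark 2.8.** For finite spins and finite range interactions on $\mathbb Z^d$, the Dobrushin–Shlosman condition gives a constant $L$ independent of the volume [SZ]. Parts (b) and (c) then extend both conclusions of [WW] to that regime, with no need for block updates. The speed is $n/N$ and $M=O(\alpha N)$.

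The same applies to the hard-core model on bounded degree graphs below the tree uniqueness threshold, by [CLV]. Through (I2) and [BD], it applies to zero-field ferromagnetic Ising models with summable couplings and bounded susceptibility, whatever their degree.

If $I\le\nabla^2V\le\gamma I$ on $\mathbb R^N$, the Bakry–Émery criterion [BGL] gives $C_1=1$ and $L=2$. Hence $T=O(1+b^2)$, and always $b^2\le N\gamma^2$. Entropy contraction for the random scan was proved in this setting in [ALZ]. For the lazy systematic scan, [GDK] gives conductance bounds that decay polynomially in $N$.

One might hope for a comparison with a universal constant and no hypothesis on the interaction. This is false, even for two-valued spins.

**Proposition 2.9 (Optimality).** *There is $c>0$ such that the following holds for every large even $\Delta$. Some measure satisfies (I1), (M) with $\beta=1/2$, and the logarithmic Sobolev inequality with $L\le1/c$, while its sampler needs at least $c\Delta^2$ sweeps to mix. Moreover, some nonconstant observable satisfies*
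$$\sigma^2(f)\ge c\Delta^2\big(\sigma_*^2(f)+|\delta(f)|^2\big).$$

**Remark 2.10.** We do not claim that the dependence on $b$ under (I2) is optimal. We also leave open whether, for the discrete metric, Theorem 2.5(a) holds with constants depending only on the largest row and column sums of $C$.

## 3. Proofs of the main results

We repeatedly use the chain rule for relative entropy and the variational formula
$$H(\nu|m)=\sup_U\{\nu(U)-\log m(e^U)\}.\tag{3.1}$$

### 3.1. Proof of Theorem 2.1

We combine Dobrushin's oscillation estimate with a martingale, as Külske [K] does for the equilibrium measure. Working update by update avoids any need for $P$ to contract a given norm.

The definition of $c_{ij}$ gives
$$\delta_i(P_ig)=0,\qquad \delta_j(P_ig)\le\delta_j(g)+c_{ij}\delta_i(g)\quad(j\ne i).\tag{3.2}$$
Also $w=\sum_{m\ge0}(C^{\mathsf T})^m\delta(f)$ is nonnegative, and $w_j=\delta_j(f)+\sum_ic_{ij}w_i$.

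**Lemma 3.1.** *Suppose $\delta(G)\le u$ coordinatewise, and let $g_i=P_{i+1}\cdots P_N(f+G)$ for $0\le i\le N$. Then $\delta_i(g_i)\le w_i$ for $i\ge1$, and $\delta(g_0)\le u$.*

*Proof.* We show by downward induction on $i$ that
$$\delta_j(g_i)\le\begin{cases}\delta_j(f)+u_j+\sum_{l>i}c_{lj}w_l,&j\le i,\\ \sum_{i<l<j}c_{lj}w_l,&j>i.\end{cases}$$
This is clear for $i=N$. If it holds for $i$, its case $j=i$ reads $\delta_i(g_i)\le w_i$. Then (3.2) gives it for $g_{i-1}=P_ig_i$. For $i=0$ it reads $\delta(g_0)\le u$. ∎

(a) Let $G_m=\sum_{k=1}^mP^kf$. Since $G_0=0$ and $G_{m+1}=P(f+G_m)$, the lemma gives $\delta(G_m)\le u$ for all $m$. The bias bound follows, because $G_n(x)=n\mathbb E_x\hat f_n$ and $\mu(G_n)=n\mu(f)$.

Consider the Doob martingale of $n\hat f_n$ along the $nN$ single-site updates. After update $i$ of sweep $k$, with current configuration $X$, it equals $\sum_{l<k}f(Z_l)+g_i(X)$, where $g_i$ is built from $G=G_{n-k}$. Given the past, the corresponding increment is a centred $w_i$-Lipschitz function of the new spin. Applying (T) successively gives
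$$\mathbb E_xe^{\lambda n(\hat f_n-\mathbb E_x\hat f_n)}\le e^{nC_1\lambda^2|w|^2/2}.$$
Chernoff's bound yields (2.2).

(b) The series for $w$ gives $\max_iw_i\le\alpha/(1-r_1)$.

(c) Let $\mu$ be the centred Gaussian law with covariance $(I-C)^{-1}$. Then $\mu_i(\cdot|x)=\mathcal N((Cx)_i,1)$, so the Dobrushin matrix is $C$ and $C_1=1$. Take $f(x)=a\cdot x$ and $Z_0=0$. With $C_-$ and $C_+$ the lower and upper triangular parts of $C$,
$$Z_k=C_-Z_k+C_+Z_{k-1}+\xi_k,$$
where the $\xi_k$ are independent standard Gaussian vectors. Sum over $k$ and take the scalar product with $w$:
$$n\hat f_n=\sum_{k=1}^nw\cdot\xi_k-w\cdot C_+Z_n.$$
The covariance of $Z_n$ is at most that of $\mu$, since a stationary start only adds an independent term. Hence $n\hat f_n$ is centred Gaussian with variance $n|w|^2(1+o(1))$, and
$$\tfrac1n\log\mathbb P_0(\hat f_n\ge t)\to-\frac{t^2}{2|w|^2}.\qquad∎$$

### 3.2. Proof of Theorem 2.3

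In this subsection $\|\cdot\|=\|\cdot\|_2$. The $P_i$ and $D_i$ are orthogonal projections. So is $D_S=\prod_{i\in S}D_i$ for every independent set $S$ of the graph, with $D_\emptyset=I$. For $z\in[0,\infty)^N$ define
$$\Phi_z(g)=\sum_{S\text{ independent}}z^S\|D_Sg\|^2,\qquad z^S=\prod_{i\in S}z_i.$$
This is nondecreasing in each $z_i$, and $\Phi_0(g)=\|g\|^2$. We write $\Phi_s$ when all the $z_i$ equal $s$. Put
$$\zeta=\frac1{\Delta(\Delta+2)},\qquad s_0=\frac\zeta e.$$

**Lemma 3.2.** *For all $g$, $\Phi_{s_0}(Pg)\le\|g\|^2$.*

*Proof.* Fix $j$ and $z\in[0,\zeta]^N$. Define $z'$ by setting $z'_j=\zeta$, multiplying the weights of the neighbours of $j$ by $\Delta/(\Delta+1)$, and leaving the other weights unchanged. We claim that
$$\Phi_{z'}(P_jg)\le\Phi_z(g).\tag{3.3}$$

If $j\in S$, then $D_SP_j=0$. Otherwise write $S=U\cup B$, where $B$ is the set of neighbours of $j$ in $S$ and $U=S\setminus B$. Then $D_U$ commutes with $P_j$. If $B=\emptyset$,
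$$\|D_UP_jg\|^2=\|D_Ug\|^2-\|D_UD_jg\|^2.$$
If $B\ne\emptyset$, then $\|D_SP_jg\|\le\|D_Sg\|+\|D_UD_jg\|$, so
$$\|D_SP_jg\|^2\le(1+1/\Delta)\|D_Sg\|^2+(\Delta+1)\|D_UD_jg\|^2.$$
In this second case $(1+1/\Delta)z'^S\le z^S$.

Multiply by $z'^S$ and sum over $S$. The first terms on the right add up to at most $\Phi_z(g)$. For each $U$, the coefficient of $z^U\|D_UD_jg\|^2$ is at most
$$-1+(\Delta+1)\big((1+\zeta)^\Delta-1\big).$$
This is nonpositive, since $(1+\zeta)^\Delta\le e^{1/(\Delta+2)}\le1+1/(\Delta+1)$. This proves (3.3).

Start from $z=0$ and apply (3.3) for $j=N,\dots,1$. Each weight is set to $\zeta$ once, and is afterwards reduced at most $\Delta$ times. Its final value is at least $\zeta(1+1/\Delta)^{-\Delta}\ge s_0$. ∎

**Lemma 3.3.** *For all $g$, $\|e^{\tau\mathcal D}g\|^2\le\Phi_{s_0}(g)$.*

*Proof.* Let $W=\partial_s\Phi_s(g)=\sum_{S\ne\emptyset}|S|s^{|S|-1}\|D_Sg\|^2$. We first show that
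$$\sum_S\sum_ks^{|S|}\langle D_Sg,D_kg\rangle\le(1+s)^{\Delta+1}W.\tag{3.4}$$
There are three kinds of pairs $(S,k)$.

* If $k\in S$, the scalar product is $\|D_Sg\|^2$. These pairs contribute $sW$.
* If $k\notin S$ and $k$ has no neighbour in $S$, it is $\|D_{S\cup\{k\}}g\|^2$. These pairs contribute $W$.
* Otherwise let $B\neq\emptyset$ be the set of neighbours of $k$ in $S$. The set $S'=(S\setminus B)\cup\{k\}$ is independent, and
$$\langle D_Sg,D_kg\rangle=\langle D_Sg,D_{S'}g\rangle\le\tfrac12\|D_Sg\|^2+\tfrac12\|D_{S'}g\|^2.$$
For each $S$ there are at most $\Delta|S|$ such $k$, so the first terms contribute at most $\Delta sW/2$. The triple $(S',k,B)$ determines $S$, and $|S|=|S'|-1+|B|$. So the second terms contribute at most $((1+s)^\Delta-1)W/2$.

Since $\Delta s\le(1+s)^\Delta-1$, the total is at most $(s+(1+s)^\Delta)W$. This gives (3.4).

Put $m=\Delta+1$. Then $ms_0\le2/(3e)<1/4$, so $(1+s_0)^m\le(1-ms_0)^{-1}\le1+\frac43ms_0$. Therefore
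$$\frac{2(1+s_0)^m}{s_0}\le2e(m^2-1)+\frac83m\le6m^2=\frac1\tau.$$
Let $s(t)=s_0(1-t/\tau)$. By (3.4) and the last display, $t\mapsto\Phi_{s(t)}(e^{t\mathcal D}g)$ has nonpositive derivative on $[0,\tau]$. Comparing its values at the endpoints proves the lemma. ∎

The two lemmas give $\|e^{\tau\mathcal D}Pg\|^2\le\Phi_{s_0}(Pg)\le\|g\|^2$, which is Theorem 2.3. ∎

### 3.3. A smoothing estimate under (I2) and (I3)

Here Theorem 2.3 is replaced by an analogue, for one sweep, of the reverse local logarithmic Sobolev inequality for diffusions [BGL].

**Lemma 3.4.** *Assume (I2) or (I3). Let $\varphi$ be a positive function bounded away from $0$ and $\infty$, and put $h=P\varphi$. Let $F$ be an observable bounded above, let $q\ge2$, and put $g=e^Fh^{q/2}$. Scale $\varphi$ so that $\nu=g^2\mu$ is a probability measure. Then there is $\bar H\in[0,\infty)$ such that*
$$\mathcal E(g)\le2|\delta(F)|^2+\tfrac12q^2K\bar H,\tag{3.5}$$
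$$2\log\|\varphi\|_2\ge\bar H+2\nu(\log h)-H(\nu|\mu).\tag{3.6}$$

*Proof.* Define
$$Q_x(dy)=\frac{\varphi(y)P(x,dy)}{h(x)},\qquad H_x=H(Q_x|P(x,\cdot)),\qquad \bar H=\int H_x\,\nu(dx).$$
With $\nu'=\int Q_x\,\nu(dx)$, we have $\bar H=\nu'(\log\varphi)-\nu(\log h)$. Since $\mu P=\mu$, the chain rule gives $H(\nu'|\mu)\le H(\nu|\mu)+\bar H$. By (3.1), $2\log\|\varphi\|_2\ge2\nu'(\log\varphi)-H(\nu'|\mu)$. These three relations give (3.6).

For (3.5), let $p(x,y)$ be the density of $P(x,\cdot)$ with respect to $\pi^{\otimes N}$. It is the product over $j$ of the densities of $\mu_j(dy^j|y^{<j},x^{>j})$. All martingales below are under $P(x,\cdot)$, with $y^1,\dots,y^N$ revealed in order.

*Case (I2).* For each $i$, choose a configuration $x_{(i)}$ equal to $x$ off $i$. Then
$$R_i(y):=\frac{p(x_{(i)},y)}{p(x,y)}=\prod_{j<i}r_{ij}(y^1,\dots,y^j),$$
where $r_{ij}$ is the ratio of the $j$th factors. It has conditional mean one, and $\log r_{ij}$ has oscillation at most $J_{ij}$ in $y^j$. Hence $r_{ij}\le e^{J_{ij}}$, and $r_{ij}$ has oscillation at most $J_{ij}e^{J_{ij}}$ in $y^j$.

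For $a\in\mathbb R^N$, the $j$th martingale increment of $\sum_ia_i(R_i-1)$ thus has conditional oscillation at most $e^b\sum_iJ_{ij}|a_i|$. As $J$ is symmetric, $\|J\|_{\rm op}\le b$. Hoeffding's lemma gives
$$\log\int e^{\sum_ia_i(R_i-1)}\,dP(x,\cdot)\le K|a|^2/4.$$
Put $m_i=Q_x(R_i)-1=h(x_{(i)})/h(x)-1$. By (3.1), $a\cdot m\le H_x+K|a|^2/4$ for all $a$, so $|m|^2\le KH_x$. Moreover,
$$\big(1-g(x_{(i)})/g(x)\big)_+\le\delta_i(F)+\tfrac q2|m_i|.$$
Square and sum over $i$. Then average over $x_{(i)}\sim P_i(x,\cdot)$ and $x\sim\nu$. By (2.1), this gives (3.5).

*Case (I3).* For $i>j$, $\partial_iV$ is Lipschitz in coordinate $j$, and $\mu_j(\cdot|x)$ has Gaussian tails by (T). We may therefore differentiate the normalizing constants in $p$, and obtain
$$a\cdot\nabla_x\log p(x,y)=-\sum_j\big(\psi_j(y^j)-\mu_j(\psi_j|y^{<j},x^{>j})\big),$$
where $\psi_j(s)=\sum_{i>j}a_i\partial_iV(y^{<j},s,x^{>j})$. By (T) and (I3), this martingale sum satisfies
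$$\log\int e^{a\cdot\nabla_x\log p}\,dP(x,\cdot)\le b^2|a|^2/2=K|a|^2/4.$$
In particular, $\int|\nabla_xp|\,dy$ is bounded in $x$. By Fubini's theorem, $h$ is Lipschitz and $\nabla\log h(x)=Q_x(\nabla_x\log p)$ almost everywhere. As before, (3.1) gives $|\nabla\log h(x)|^2\le KH_x$. Since $\nabla g=g(\nabla F+\frac q2\nabla\log h)$, (3.5) follows. ∎

### 3.4. Proof of Theorem 2.5

**Lemma 3.5.** *Under (I1), (I2) or (I3), every observable $F$ satisfies*
$$\log\|e^FP\|_{2\to2}\le\tau\Lambda(F/\tau)+|\delta(F)|^2.\tag{3.7}$$

*Proof. Cases (I2) and (I3).* By truncation we may assume that $F$ is bounded above. It suffices to test the operator on functions $\varphi$ as in Lemma 3.4. Take $q=2$, so that $\|e^FP\varphi\|_2=1$ and $H(\nu|\mu)=2\nu(F)+2\nu(\log h)$. By (3.6), the definition of $\Lambda$, and (3.5),
$$-\log\|\varphi\|_2\le\nu(F)-\tfrac12\bar H\le\tau\Lambda(F/\tau)+2\tau|\delta(F)|^2+(2\tau K-\tfrac12)\bar H.$$
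Since $2\tau\le1$ and $4\tau K\le1$, this gives (3.7).

*Case (I1).* Here $F$ is bounded. By Theorem 2.3 it suffices to bound $e^Fe^{-\tau\mathcal D}$, which we do by Davies' method of exponential weights.

Suppose first that $\delta_i(F)\le2$ for all $i$. For $0\le t\le\tau$, put $G=tF/\tau$ and $g=g_t=e^Ge^{-t\mathcal D}\varphi$. By the symmetry of $\mu(dx)P_i(x,dy)$,
$$\frac12\frac d{dt}\|g_t\|_2^2=\frac{\mu(Fg^2)}\tau-\mathcal E(g)+\sum_i\iint g(x)g(y)\big[\cosh(G(x)-G(y))-1\big]\mu(dx)P_i(x,dy).$$
Since $\cosh s-1\le s^2$ for $|s|\le2$, we get
$$\frac12\frac d{dt}\|g_t\|_2^2\le\big(\Lambda(F/\tau)+|\delta(F)|^2\big)\|g_t\|_2^2.\tag{3.8}$$
Integrating over $[0,\tau]$ gives (3.7).

In general let $B=\{i:\delta_i(F)>2\}$, and obtain $F'$ from $F$ by freezing the coordinates in $B$. Then
$$\|F-F'\|_\infty\le\sum_{i\in B}\delta_i(F)\le\tfrac12\sum_{i\in B}\delta_i(F)^2.$$
Apply (3.7) to $F'$, noting that $|\delta(F')|^2\le\sum_{i\notin B}\delta_i(F)^2$. Replacing $F'$ by $F$ changes each of $\log\|e^{F'}P\|_{2\to2}$ and $\tau\Lambda(F'/\tau)$ by at most $\|F-F'\|_\infty$. This proves (3.7) for $F$. ∎

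*Proof of Theorem 2.5.* (a) Take $F=\lambda(f-\mu(f))$. By Lemma 3.5,
$$\mathbb E_\nu e^{\sum_{k=1}^nF(Z_k)}=\nu\big(P(e^FP)^n1\big)\le\|d\nu/d\mu\|_2\,e^{n\lambda^2v/2}.$$
Both assertions follow.

(b) A probability measure $m$ on a finite set, whose positive masses are at least $\beta$, satisfies $\operatorname{Ent}_m(g^2)\le\ell\operatorname{Var}_m(g)$. Indeed, [DS, Theorem A.1] gives the constant $\log(1/\beta-1)/(1-2\beta)\le\ell$. Hence, for any probability measure $\nu=g^2\mu$,
$$\mathcal I(\nu):=\sum_i\int H\big(\nu_i(\cdot|x)\,|\,\mu_i(\cdot|x)\big)\,\nu(dx)\le\ell\,\mathcal E(g).\tag{3.9}$$

Run the Gibbs sampler *of $\nu$*, started from $\nu$. Its law is $\nu$ after every update. So the law of its first $n$ sweeps has relative entropy $H(\nu|\mu)+n\mathcal I(\nu)$ with respect to $\mathbb P_\mu$. Apply (3.1), divide by $n$ and let $n\to\infty$:
$$\lambda(\nu(f)-\mu(f))\le\ell\,\mathcal E(g)+\lambda^2\sigma^2(f)/2.$$
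With $\lambda=\ell s$, this says that $\Lambda(s(f-\mu(f)))\le\ell\sigma^2(f)s^2/2$. ∎

### 3.5. Proof of Theorem 2.6

(a) Gross's theorem for symmetric Markov semigroups [G] (see also [DS]) states that the logarithmic Sobolev inequality implies $\|e^{-t\mathcal D}\|_{2\to1+e^{4t/L}}\le1$. Under (I1), combine it with Theorem 2.3.

Under (I2) or (I3), apply Lemma 3.4 with $F=0$. Then $\|P\varphi\|_q=1$ and
$$q\,\nu(\log h)=H(\nu|\mu)\le L\,\mathcal E(g)\le\tfrac12Lq^2K\bar H.$$
By (3.6),
$$2\log\|\varphi\|_2\ge\bar H-(1-2/q)H(\nu|\mu)\ge(1-q\tau K)\bar H\ge0,$$
because $q\le3$ and $\tau K\le1/4$. Hence $\|P\varphi\|_q\le\|\varphi\|_2$, and general $\varphi$ follow by approximation.

(b) We use the standard entropy form of hypercontractivity; see [S] for its use in discrete time. Put $\kappa=2/q=1-1/T$ and $q'=q/(q-1)$. Let $\mathbb Q$ be a law on pairs, with marginals $\nu_0$ and $\nu_1$, and let $\varepsilon=H(\mathbb Q|\nu_0\otimes P)$. For bounded $U$ and $W$, (3.1), Hölder's inequality and (a) give
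$$\frac{\nu_0(U)}{q'}+\frac{\nu_1(W)}2\le H(\nu_0|\mu)+\varepsilon+\frac{\log\mu(e^U)}{q'}+\frac{\log\mu(e^W)}2.$$
Taking suprema over $U$ and $W$ yields
$$H(\nu_1|\mu)\le\kappa H(\nu_0|\mu)+2\varepsilon.\tag{3.10}$$
The case $\varepsilon=0$ is the entropy contraction. For a probability density $\rho$, duality and interpolation give $\|P^*\rho\|_2\le\|\rho\|_{q'}\le\|\rho\|_2^\kappa$. This is the contraction of $R$.

(c) For either Dirichlet form, $\mathcal E(e^{F/2})\le\frac14|\delta(F)|^2\mu(e^F)$. Herbst's argument and (3.1) therefore give, for every $\nu'$ of finite relative entropy,
$$\log\mu\big(e^{\lambda(f-\mu(f))}\big)\le\tfrac14L\lambda^2|\delta(f)|^2,\qquad |\nu'(f)-\mu(f)|\le|\delta(f)|\sqrt{LH(\nu'|\mu)}.\tag{3.11}$$

Let $A$ be the event in (c), assumed to have positive probability. Put $\mathbb Q=\mathbb P_\nu(\cdot|A)$, and let $\nu_k$ be the law of $Z_k$ under $\mathbb Q$. By the chain rule,
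$$\eta:=-\log\mathbb P_\nu(A)=\sum_{k=0}^n\varepsilon_k.$$
Here $\varepsilon_0=H(\nu_0|\nu)$, and $\varepsilon_k$ is the mean relative entropy of the conditional law of $Z_k$ given the past with respect to $P(Z_{k-1},\cdot)$.

By convexity, the law of $(Z_{k-1},Z_k)$ has relative entropy at most $\varepsilon_k$ with respect to $\nu_{k-1}\otimes P$. Also, by (3.1),
$$H(\nu_0|\mu)=\varepsilon_0+\nu_0\Big(\log\frac{d\nu}{d\mu}\Big)\le2\varepsilon_0+R(\nu).$$
Iterating (3.10) gives $H(\nu_k|\mu)\le\kappa^kR(\nu)+2\sum_{l=0}^k\kappa^{k-l}\varepsilon_l$. By the Cauchy–Schwarz inequality,
$$\sum_{k=1}^n\sqrt{H(\nu_k|\mu)}\le2T\sqrt{R(\nu)}+\sqrt{2nT\eta}.$$
The definition of $A$ and (3.11) now give
$$M+nt\le\sum_{k=1}^n(\nu_k(f)-\mu(f))\le M+|\delta(f)|\sqrt{2nLT\eta}.$$
This is (c).

For the converse, note that (3.10), with $\kappa=2/q$, used only $\|P\|_{2\to q}\le1$. Apply it to one stationary sweep of the Gibbs sampler of $\nu=g^2\mu$. Then $\varepsilon=\mathcal I(\nu)$, and (3.9) gives $(1-2/q)H(\nu|\mu)\le2\ell\,\mathcal E(g)$. ∎

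### 3.6. Proof of Proposition 2.9

The example is a half-filled version of the discrete pyramid of [HDMR]. The eigenfunction is of the kind used for semi-random transpositions in [MPS].

Let $N=\Delta+1=2m-1$, and let $\mu$ be uniform on
$$\Big\{x\in\{0,1\}^N:\ \sum_jx^j\in\{m-1,m\}\Big\}.$$
Adding the coordinate $x^0=m-\sum_{j\ge1}x^j$ identifies $\mu$ with the uniform law on the $m$-subsets of $\{0,\dots,N\}$. If $s_{jk}$ exchanges coordinates $j$ and $k$, then $P_jg=(g+g\circ s_{0j})/2$. Thus (I1) holds with the complete graph, (M) holds with $\beta=1/2$, and
$$\mathcal E(g)=\tfrac14\sum_j\|g-g\circ s_{0j}\|_2^2.$$

The theorem of Lee and Yau [LY] for the half-filled Bernoulli–Laplace model states that
$$\operatorname{Ent}_\mu(g^2)\le\frac{c_0}N\sum_{0\le j<k\le N}\|g-g\circ s_{jk}\|_2^2$$
with an absolute constant $c_0$. Since $s_{jk}=s_{0j}s_{0k}s_{0j}$, the triangle inequality gives $L=O(1)$.

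The function $\psi(s)=s+\log(2-e^s)$ is analytic and $O(s^2)$ near $0$. For large $N$, the map $s\mapsto(2\pi\mathrm i+\psi(s))/(N+1)$ is thus a contraction of the disc $|s|\le7/N$. Its fixed point satisfies $s=2\pi\mathrm i/(N+1)+O(N^{-3})$, and $\omega=e^s$ solves $\omega^N=2-\omega$. Put $\theta=\omega^{-N}$. Then
$$\theta\omega+1=2\theta,\qquad\theta\ne1,\qquad|\theta|\ge1-O(N^{-2}).$$

Let
$$\phi(x)=\omega x^0+\sum_{j=1}^N\omega^jx^j.$$
On linear functions, $P_j$ replaces the coefficients of $x^0$ and $x^j$ by their average. The initial coefficient of $x^0$ is $\omega=\theta\omega^{N+1}$, and $(\theta\omega^{j+1}+\omega^j)/2=\theta\omega^j$. Applying $P_N,\dots,P_1$ in turn therefore gives $P\phi=\theta\phi$.

It follows that $\mu(\phi)=0$. Started at a maximizer of $|\phi|$, the chain is at total variation distance at least $|\theta|^k/2$ from $\mu$ after $k$ sweeps. This proves the lower bound on the mixing time.

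Now take $f=|\phi|$, so that $|\delta(f)|^2=O(N)$. By (3.11) and the logarithmic Sobolev inequality, every probability measure $\nu=g^2\mu$ satisfies $|\nu(f)-\mu(f)|\le L|\delta(f)|\sqrt{\mathcal E(g)}$. Hence
$$\sigma_*^2(f)\le\tfrac12L^2|\delta(f)|^2=O(N).$$
Applying (3.11) to the real and imaginary parts of $\phi$ also gives $\mu(f)=O(\sqrt N)$.

Let $x_*$ have its ones at the sites $1,\dots,m$. Then $f(x_*)\sim N/\pi$, and $\mathbb E_{x_*}f(Z_k)\ge|\theta|^kf(x_*)$. So for $n=N^2$ we have $\mathbb E_{x_*}\hat f_n-\mu(f)\ge c_1N$, with an absolute constant $c_1>0$. Since $\mu(\{x_*\})\ge2^{-N}$, Jensen's inequality gives
$$c_1\lambda N^3-N\log2\le\log\mathbb E_\mu e^{\lambda n(\hat f_n-\mu(f))}\le\tfrac12N^2\lambda^2\sigma^2(f),\qquad\lambda>0.$$
The choice $\lambda=2/(c_1N^2)$ yields $\sigma^2(f)\ge c_1^2N^3/2$, which completes the proof. ∎
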